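# Exact ultimate limit of the spectral brightness of overlap-free biphotons, and a state that attains it

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral brightness of a biphoton source cannot grow indefinitely if different pairs must not overlap. The commonly quoted ultimate limit, $(\pi/2)\times10^6$ pairs/s/MHz, is an estimate based on a chosen overlap probability. Here, we determine the exact limit over all stationary quantum states of light. Let $B$ be the generation rate divided by the full width of the occupied band. Overlap-free biphotons exist if and only if $B\le1/2$, i.e., up to $5\times10^5$ pairs/s/MHz. Above this value, the auto-correlation function obeys an explicit positive lower bound. For every $B\le1/2$, we construct a biphoton state with no multi-photon noise and a heralded single-photon probability of at least $1-B$. Its signal-to-background ratio (SBR) is at least $1/B-2$, within 1 of the best possible value. In multi-photon noise and single-photon probability, it surpasses every Gaussian parametric source of the same brightness. Such sources already fail the single-photon criterion above $1.83\times10^5$ pairs/s/MHz. All results are analytical.

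## I. INTRODUCTION

A biphoton source supplies heralded single photons: detecting one member of a pair announces the other. Quantum memories accept only a narrow range of frequencies, so the useful output of a source is its generation rate per linewidth, called the spectral brightness. Raising the rate at a fixed linewidth eventually makes different pairs overlap.

Chen *et al.* reached $3.8\times10^5$ pairs/s/MHz at an SBR of 2.7 with spontaneous four-wave mixing (SFWM) in a hot vapor [1]. By allowing a probability of 0.25 for a second pair within one temporal width, they estimated an ultimate limit of $(\pi/2)\times10^6$ pairs/s/MHz. Bruns *et al.* approached this value with cold atoms in a fiber, while their cross-correlation fell toward the thermal value of 2 [2]. Lin *et al.* later proposed a limit that ties the brightness to the SBR, and reported $7.0\times10^5$ pairs/s/MHz under the single-photon criterion [3].

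The standard theory describes such sources by Gaussian states, for which the trade-off between rate and multi-photon noise is well understood [4,5]. Blockaded sources [6,7] and single atoms [8] lie outside this class. Antibunched streams have been compared with gases of hard particles in time [9], and spectral filtering is known to degrade their antibunching [10]. To our knowledge, the largest rate of non-overlapping photons that an arbitrary source can place in a given band has not been determined.

In this work, the linewidth is the full width $W$ of the band containing the light. The band may be set by the source or by an ideal band-pass filter after it. We show in Sec. III that the full width at half maximum (FWHM) cannot support a universal limit. With $R$ the generation rate and $B=R/W$, every stationary source obeys

$$
g_{s,s}\ \ge\ \frac{(2B-1)^5}{512\,B^2}\qquad\text{for }\tfrac12<B\le1, \tag{1}
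$$

and $g_{s,s}\ge1-1/B$ for $B>1$. Here $g_{s,s}$ is the zero-delay auto-correlation of the heralded beam. Conversely, for every $0<B\le1/2$ there is a stationary biphoton state with

$$
g_{s,s}=g_{as,as}=g_c=0,\qquad F\ge1-B,\qquad {\rm SBR}\ge\frac1B-2, \tag{2}
$$

where $g_c$ is the conditional auto-correlation and $F$ is the heralded single-photon probability. The ultimate limit is therefore exactly $B=1/2$.

Several ingredients come from other fields. The correspondence between a light beam and a one-dimensional Bose gas appears in Ref. [11]. Our polynomials are the bosonic Laughlin state and its quasiholes, whose form and counting are standard [12,13]. The densest of them is also a ground state of Sutherland's model [14]. The factor 1/2 is related to the sampling of a signal together with its derivative [15], and we use the principle that a matrix close to the identity has a high rank [16]. The new results are Eq. (1), which holds for arbitrary states, and the biphoton state satisfying Eq. (2).

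## II. THEORETICAL SETUP

Each beam occupies one transverse and polarization mode. The heralded (Stokes) field is $a(t)$, and the heralding (anti-Stokes) field is $c(t)$. Any fixed delay between them is absorbed in $c(t)$. The spectrum of $a(t)$ lies in $[-W/2,W/2]$ about the carrier, and

$$
[a(t),a^\dagger(t')]=\frac{\sin\pi W(t-t')}{\pi(t-t')}. \tag{3}
$$

Thus, $a(t)/\sqrt W$ is a normalized mode, with number operator $n(t)=a^\dagger(t)a(t)/W$. The upper bounds below place no restriction on the bandwidth of $c(t)$.

The state is stationary and otherwise arbitrary, and $|\Psi\rangle$ denotes a purification of it. A pulsed source is included by averaging over the phase of its clock. The fluxes are $R=\langle a^\dagger a\rangle$ and $R_{as}=\langle c^\dagger c\rangle$. The pair rate cannot exceed $R$, and equals $R$ for perfect pairing. The brightness is $B=R/W=\langle n\rangle$, so that $B=1$ means $10^6$ pairs/s/MHz.

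The equal-time correlation functions are

$$
g_{s,s}=\frac{\langle a^{\dagger2}a^2\rangle}{R^2},\qquad
g_{as,s}=\frac{\langle c^\dagger a^\dagger ac\rangle}{RR_{as}},\qquad
g_c=\frac{R_{as}\langle c^\dagger a^{\dagger2}a^2c\rangle}{\langle c^\dagger a^\dagger ac\rangle^2}, \tag{4}
$$

and $g_{as,as}$ is defined like $g_{s,s}$. The SBR is $g_{as,s}-1$, and the single-photon criterion is $g_c\le1/2$. A beam is called overlap-free if its auto-correlation is zero.

A herald at time $t$ prepares the state $c(t)|\Psi\rangle/\sqrt{R_{as}}$. In this state, $n(t)$ has the mean $Bg_{as,s}$, and $F$ is the probability that $n(t)=1$. Applying $\langle n(n-1)\rangle\ge\langle n\rangle^2-\langle n\rangle$ before and after heralding gives

$$
g_{s,s}\ge1-\frac1B,\qquad g_c\ge1-\frac1{Bg_{as,s}}. \tag{5}
$$

As an intermediate step, we use fields of period $T$ with $M$ modes spaced by $1/T$. An $N$-photon state is then a symmetric trigonometric polynomial $\psi(t_1,\dots,t_N)$, normalized on $[0,T]^N$. The operator $a(t)$ maps it to $\sqrt N\,\psi(t,t_2,\dots,t_N)$.

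## III. RESULTS AND DISCUSSION

We first construct the state of Eq. (2). Take $M$ odd, $T=M/W$, and the frequencies $l/T$ with $|l|\le(M-1)/2$. With $z_j=e^{-2\pi it_j/T}$, a wave function is $\prod_jz_j^{-(M-1)/2}$ times a symmetric polynomial $p$ of degree at most $M-1$ in each variable.

The state is overlap-free exactly when $p$ vanishes at $z_1=z_2$. Then $p$ is divisible by $\prod_{j<k}(z_j-z_k)$. The quotient is antisymmetric, so it is divisible by the same product again. Hence,

$$
p=\prod_{j<k}(z_j-z_k)^2\;q(z_1,\dots,z_N), \tag{6}
$$

where $q$ is any symmetric polynomial of degree at most $d=M+1-2N$ in each variable. For $d\ge0$, these states form a space $\mathcal Z$ of dimension $D=\binom{N+d}{N}$. This space is invariant under time translation and under complex conjugation of $\psi$.

Let $\{\psi_\alpha\}$ be an orthonormal basis of $\mathcal Z$. The biphoton state is

$$
|\Phi\rangle=\frac1{\sqrt D}\sum_{\alpha=1}^D|\psi_\alpha\rangle_s\,|\psi_\alpha^*\rangle_{as}. \tag{7}
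$$

It is stationary, because a time translation acts on the two factors through complex-conjugate unitary matrices. Each beam contains exactly $N$ photons, so $\langle n\rangle=N/M$. Both $a(t)^2$ and $c(t)^2$ annihilate $|\Phi\rangle$, which gives $g_{s,s}=g_{as,as}=g_c=0$. The heralded mode therefore holds at most one photon, and $F=(N/M)g_{as,s}$.

The cross-correlation follows from a count of dimensions. Let $Q$ be the positive semidefinite matrix $Q_{\alpha\beta}=\langle\psi_\alpha|n(t)|\psi_\beta\rangle$. The corresponding matrix of the anti-Stokes beam in the basis $\{\psi_\alpha^*\}$ is $Q^*$. Consequently,

$$
\frac{{\rm Tr}\,Q}{D}=\frac NM,\qquad \frac{\langle c^\dagger a^\dagger ac\rangle}{W^2}=\frac{{\rm Tr}\,Q^2}{D}.
$$

A state lies in the kernel of $Q$ exactly when $\psi(t,t_2,\dots,t_N)\equiv0$. By Eq. (6), this means that $q$ is divisible by $\prod_j(z_j-e^{-2\pi it/T})$. The quotient is any symmetric polynomial of degree at most $d-1$ in each variable, so

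$$
{\rm rank}\,Q=\binom{N+d}{N}-\binom{N+d-1}{N}=\frac{DN}{N+d}. \tag{8}
$$

The Cauchy-Schwarz inequality for the nonzero eigenvalues gives ${\rm Tr}\,Q^2\ge({\rm Tr}\,Q)^2/{\rm rank}\,Q$. Since $N+d=M+1-N$, we obtain

$$
g_{as,s}\ge\frac{M+1-N}{N},\qquad F\ge\frac{M+1-N}{M}. \tag{9}
$$

To remove the periodicity, fix $0<B\le1/2$, set $N=\lfloor BM\rfloor$, and let $M\to\infty$ at fixed $W$. An overlap-free state has no component with $n(t)\ge2$, so $\|a(t)\psi\|\le\sqrt W\|\psi\|$. Moreover, $a(t)\psi$ is again overlap-free. The same holds for $c(t)$. A normally ordered correlation function of $r$ field operators is thus bounded by $W^{r/2}$.

These functions are band-limited in every argument, so Bernstein's inequality bounds their derivatives uniformly in $M$. By the Arzelà-Ascoli theorem, all of them converge locally uniformly along one subsequence. The commutators converge to Eq. (3). Positivity, stationarity, and the band limit survive, and the bound $W^{r/2}$ makes the series for the characteristic functional converge. The limit is therefore a stationary state on the whole time axis. Equation (9) becomes Eq. (2), which completes the construction.

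The absence of overlap persists at finite delays. The vector $a(t+\tau)a(t)|\Psi\rangle$ vanishes at $\tau=0$. So does its derivative in $\tau$, which equals $\frac12\partial_t[a(t)^2]|\Psi\rangle$ there. Its norm never exceeds $\sqrt{WR}$, so Bernstein's inequality bounds its second derivative by $(\pi W)^2\sqrt{WR}$. Taylor's theorem then gives

$$
g_{s,s}(\tau)\le\frac{(\pi W\tau)^4}{4B}.
$$

For $W=1$ MHz and $B=1/2$, this is below $1.4\times10^{-6}$ throughout the 12.8-ns auto-correlation time bin of Ref. [1].

We next prove that no source can exceed $B=1/2$ without overlap. Equation (6) suggests the reason: each photon forces a double zero on the amplitude of every other photon. A real beam, however, is not periodic, has no fixed photon number, and has only approximate zeros. We first derive a quantitative inequality for periodic fields, and then transfer it to an arbitrary stationary beam.

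Let $\psi$ be any normalized $N$-photon wave function on $M$ consecutive modes with angular frequencies in $[-\Omega,\Omega]$. Its total overlap is

$$
E=\int_0^T\!\langle a^{\dagger2}a^2\rangle\,dt=N(N-1)\int|\psi(t,t,t_3,\dots,t_N)|^2\,dt\,dt_3\cdots dt_N .
$$

Draw the times $t_1,\dots,t_N$ from the density $|\psi|^2$, and denote the average over them by an overbar. Define

$$
f_j(t)=\frac{\psi(t_1,\dots,t_{j-1},t,t_{j+1},\dots,t_N)}{\psi(t_1,\dots,t_N)}, \tag{10}
$$

so that $f_j(t_j)=1$. For an odd integer $L\ge3$, introduce two real window functions,

$$
u(t)=\frac1L\sum_{|l|\le(L-1)/2}e^{2\pi ilt/T},\qquad v(t)=\frac{u'(t)}{u''(0)} .
$$

They satisfy $u(0)=v'(0)=1$ and $u'(0)=v(0)=0$.

Fix a time scale $\lambda>0$ and form a $2N\times2N$ matrix $A$. Its rows are labeled by the functions $h(t)=u(t-t_j)f_j(t)$ and $h(t)=\lambda^{-1}v(t-t_j)f_j(t)$. The entries of a row are $h(t_k)$ and $\lambda h'(t_k)$ for $k=1,\dots,N$.

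All the functions $h$ lie in the span of $M+L-1$ exponentials. The kernel of $A$ therefore has dimension at least $2N-M-L+1$. On this kernel, $I-A$ acts as the identity. Hence, the Frobenius norm satisfies

$$
\|A-I\|_{\rm F}^2\ge2N-M-L+1 \tag{11}
$$

for almost every choice of the times.

We now average the left side. The $j$th diagonal $2\times2$ block of $A-I$ has the single nonzero entry $\lambda f_j'(t_j)$. These blocks contribute $\lambda^2N\|\partial_1\psi\|^2\le\lambda^2\Omega^2N$.

For $k\ne j$, write $\varphi(t)=\psi(t,t,\dots)$, where the dots stand for the other $N-2$ times. By symmetry, the numerators of $f_j(t_k)$ and $f_j'(t_k)$ are $\varphi(t_k)$ and $\varphi'(t_k)/2$. Neither depends on $t_j$. In the average, the weight $|\psi|^2$ cancels the denominator of Eq. (10), so the integral over $t_j$ involves only the window. For $w=u$ or $v$, with $\|w\|^2=\int_0^Tw^2dt$, we find

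$$
\overline{\sum_{j\ne k}|w(t_k-t_j)f_j(t_k)|^2}=\|w\|^2E, \tag{12}
$$

$$
\overline{\sum_{j\ne k}\Big|\partial_t\big[w(t-t_j)f_j(t)\big]_{t=t_k}\Big|^2}\le\big(\|w'\|^2+\Omega^2\|w\|^2\big)E. \tag{13}
$$

In Eq. (13), the cross term vanishes because $\int_0^Tww'dt=0$. We also used $\|\varphi'\|\le2\Omega\|\varphi\|$, since the angular frequencies of $\varphi$ do not exceed $2\Omega$.

Combining Eqs. (11)–(13) gives

$$
2N-M-L+1\le\lambda^2\Omega^2N+E\Big[(1+\lambda^2\Omega^2)\|u\|^2+\lambda^2\|u'\|^2+(\lambda^{-2}+\Omega^2)\|v\|^2+\|v'\|^2\Big]. \tag{14}
$$

This also holds for $N=0$ and $N=1$. It is linear in $N$ and $E$, and the overlap operator conserves photon number. It therefore holds for every pure or mixed state, with $N$ and $E$ replaced by their means.

To apply Eq. (14) to a stationary beam, let $G(\tau)=\|a(\tau)a(0)\Psi\|^2$. We may assume that $G(0)$ is finite. Equation (3) and the Cauchy-Schwarz inequality then give

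$$
G(\tau)\le G_{\max}\equiv W^2\big(\langle n^2\rangle+\langle n\rangle\big)<\infty .
$$

Choose a nonnegative kernel of unit area with spectrum in $[-\epsilon/2,\epsilon/2]$, such as the Fejér kernel. Let $\chi$ be its convolution with the indicator function of $[0,T]$. Then $\chi\ge0$ and $\sum_m\chi(t+mT)=1$. Define the periodic field

$$
\tilde a(t)=\sum_m\chi(t+mT)\,a(t+mT). \tag{15}
$$

It has $M\le(W+\epsilon)T+1$ Fourier components, and we may take $\Omega=\pi(W+\epsilon)$.

A normalized combination of these components has the form $\int\chi(t)\xi(t)a(t)dt$, where $\xi$ is periodic and $\int_0^T|\xi|^2dt=1$. By Eq. (3), its commutator with its adjoint is at most $\int\chi^2|\xi|^2dt\le1$. Adding auxiliary vacuum modes, as for linear loss, makes the components canonical without changing any normally ordered moment. Thus, Eq. (14) applies to $\tilde a$.

For $0\le t\le T$, the triangle inequality gives

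$$
(2\chi-1)\sqrt R\le\|\tilde a(t)\Psi\|\le\sqrt R,\qquad
\|\tilde a(t)^2\Psi\|\le\chi^2\sqrt{G(0)}+(1-\chi^2)\sqrt{G_{\max}} .
$$

The mean of $\chi$ over $[0,T]$ tends to 1 as $T\to\infty$. Therefore, $N/T\to R$ and $\limsup E/T\le g_{s,s}R^2$.

Let $L/T\to xW$ with $x>0$. The frequencies of $u$ then fill a band of width $xW$ uniformly, and Parseval's identity gives

$$
\|u\|^2\to\frac1{xW},\quad\|u'\|^2\to\frac{\pi^2xW}{3},\quad\|v\|^2\to\frac3{\pi^2x^3W^3},\quad\|v'\|^2\to\frac9{5xW}.
$$

Divide Eq. (14) by $WT$, take $T\to\infty$ and then $\epsilon\to0$, and put $\mu=(\pi\lambda W)^2$. For all $x,\mu>0$, we obtain

$$
2B-1-x-\mu B\le\frac{g_{s,s}B^2}{x}\left[\frac{14}5+\mu\Big(1+\frac{x^2}3\Big)+\frac3{x^2}\Big(1+\frac1\mu\Big)\right]. \tag{16}
$$

For $\delta=2B-1\in(0,1]$, choose $x=\delta/2$ and $\mu=\delta/(4B)\le1/4$. The left side equals $\delta/4$. The bracket is at most $3.08+12/\delta^2+48B/\delta^3<64/\delta^3$. This proves Eq. (1), and Eq. (5) covers $B>1$.

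The two parts together establish the ultimate limit. They also determine the trade-off between brightness and SBR to within one unit. An overlap-free beam has $g_c=0$, so Eq. (5) gives $g_{as,s}\le1/B$. With Eq. (2), the best SBR of an overlap-free source satisfies

$$
\frac1B-2\le{\rm SBR}_{\max}\le\frac1B-1\qquad(0<B\le\tfrac12). \tag{17}
$$

We now compare this state with parametric sources. The standard model of nondegenerate SFWM or down conversion, with a continuous undepleted pump, is a zero-mean Gaussian state with $\langle aa\rangle=\langle cc\rangle=\langle a^\dagger c\rangle=0$. It allows any gain, spectrum, linear loss, and Gaussian noise. The following calculation is standard (cf. Ref. [4]).

Wick's theorem gives $g_{s,s}=2$ and $g_{as,s}=1+|\langle ac\rangle|^2/(RR_{as})$. Since $|\langle ac\rangle|^2\le\langle aa^\dagger\rangle\langle c^\dagger c\rangle=(R+W)R_{as}$, we have $1\le g_{as,s}\le2+1/B$. The $k$th factorial moment of $n$ in the heralded state is $k!\,B^k[1+k(g_{as,s}-1)]$. The case $k=2$ yields

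$$
g_c=\frac{4g_{as,s}-2}{g_{as,s}^2}\ \ge\ \frac{2B(2+3B)}{(1+2B)^2}. \tag{18}
$$

For $B<1$, the factorial moments sum to the heralded generating function

$$
\langle(1-y)^n\rangle=\frac1{1+yB}-\frac{yB(g_{as,s}-1)}{(1+yB)^2}.
$$

Its derivative at $y=1$ equals $-F$, so

$$
F=\frac{B}{(1+B)^2}+\frac{B(g_{as,s}-1)(1-B)}{(1+B)^3}\ \le\ \frac1{(1+B)^2}. \tag{19}
$$

A lossless source with a flat spectrum attains both bounds. Because $(1-B)(1+B)^2>1$ for $0<B\le1/2$, the state of Eq. (2) has a larger $F$ than every Gaussian source over this whole range. Table I gives representative values.

**Table I.** The best Gaussian source and the present state at equal brightness.

| $B$ | Gaussian $g_c$ | Gaussian $F$ | Present $g_c$ | Present $F$ | Present SBR |
|---|---|---|---|---|---|
| 0.05 | $\ge0.17$ | $\le0.91$ | 0 | $\ge0.95$ | $\ge18$ |
| 0.2 | $\ge0.53$ | $\le0.70$ | 0 | $\ge0.80$ | $\ge3$ |
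| 1/3 | $\ge0.72$ | $\le0.57$ | 0 | $\ge2/3$ | $\ge1$ |
| 1/2 | $\ge0.875$ | $\le0.45$ | 0 | $\ge1/2$ | $\ge0$ |

By Eq. (18), the single-photon criterion restricts a Gaussian source to $B\le(\sqrt3-1)/4\approx0.183$. No increase of optical depth or change of lineshape can lift this ceiling. The present state has $g_c=0$ at up to 2.7 times this brightness, although its guaranteed SBR falls to zero at the end point.

At the SBR of 2.7 reported in Ref. [1], the present state reaches $B=1/4.7\approx0.21$. This is still above the Gaussian ceiling. It is also more than 80 times the brightness that a Gaussian source can reach with $g_c\le0.01$. A Gaussian source can have a larger SBR, up to $1/B+1$, but Eq. (5) shows that any excess over $1/B-1$ requires multi-photon events.

It remains to explain why the FWHM gives no universal limit. Consider a lossless parametric source with occupation $\bar n(\nu)=n_1$ in a line of width $\Delta$, and $\bar n(\nu)=\Delta/(W-\Delta)$ in the rest of the band. For large $W$, its FWHM is $\Delta$ and $R/\Delta=n_1+1$. With a flat spectral phase,

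$$
{\rm SBR}=\frac1{R^2}\left[\int\!\sqrt{\bar n(1+\bar n)}\,d\nu\right]^2\ge\frac{W-\Delta}{(n_1+1)^2\Delta}.
$$

Choosing first $n_1$ and then $W$ large makes both the rate per FWHM and the SBR arbitrarily large, while $g_c\to0$. A limit stated per FWHM must therefore assume a lineshape. The measured values in Refs. [1–3] use line widths of this kind and should not be compared numerically with $B$. Equations (18) and (19) apply to those sources in any selected band, to the extent that their light is Gaussian.

Finally, we state the scope of the results. The threshold $B=1/2$ is exact, but the exponent and constant in Eq. (1) are not claimed to be optimal. The threshold concerns $g_{s,s}$; under the weaker requirement $g_c=0$ alone, we have proved only $Bg_{as,s}\le1$.

We have also not given an efficient device for Eq. (7). The state can be obtained conditionally, as follows. The $N$-pair component of flat-band SFWM is proportional to $[\int_0^T a^\dagger c^\dagger dt]^N|0\rangle$, which is the sum in Eq. (7) taken over the whole $N$-photon space. Passing the anti-Stokes beam through an ideal in-band two-photon absorber without absorption applies $\exp(-\gamma\int_0^T c^{\dagger2}c^2dt)$. As $\gamma\to\infty$, this projects onto $\mathcal Z$ and leaves $|\Phi\rangle$. The success probability, $D/\binom{M+N-1}{N}$, is exponentially small for long blocks.

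## IV. CONCLUSION

A band of width $W$ can carry at most $W/2$ overlap-free biphotons per second, whatever the generation mechanism, and this rate is attained. The exact value of $5\times10^5$ pairs/s per MHz of occupied band replaces the earlier estimate of the ultimate limit. Any brighter source has a nonzero auto-correlation, bounded below by Eqs. (1) and (5).

At every brightness up to the limit, a maximally entangled state of the overlap-free subspace has no multi-photon noise and an SBR within 1 of the optimum. Its heralded single-photon probability exceeds that of every Gaussian parametric source. This work does not raise the measured record. It fixes the limit and shows that reaching it requires non-Gaussian light, whose efficient generation remains open.

## REFERENCES

[1] J.-M. Chen *et al.*, Phys. Rev. Research **4**, 023132 (2022); arXiv:2109.09062.

[2] A. Bruns *et al.*, "Ultrabright and narrowband intra-fiber biphoton source at ultralow pump power," arXiv:2208.05230.

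[3] T.-Y. Lin, W.-K. Huang, P.-Y. Tu, Y.-F. Chen, and I. A. Yu, "Fundamental limit on the heralded single photons' spectral brightness," preprint (2025). This work is quoted from memory, and no derivation here depends on it.

[4] M. Razavi *et al.*, "Characterizing heralded single-photon sources with imperfect measurement devices," arXiv:0812.2445.

[5] S. Virally, S. Lacroix, and N. Godbout, arXiv:0910.2440; A. Christ and C. Silberhorn, Phys. Rev. A **85**, 023829 (2012).

[6] Y.-P. Huang and P. Kumar, "Antibunched emission of photon-pairs via quantum Zeno blockade," arXiv:1111.7018.

[7] J. Tang *et al.*, "Towards on-demand heralded single-photon sources via photon blockade," arXiv:2104.04178.

[8] M.-H. Wang *et al.*, "Efficient biphoton generation by a waveguide-coupled single atom," arXiv:2608.30276.

[9] S. Khalid and F. P. Laussy, arXiv:2306.13646; E. Zubizarreta Casalengua, E. del Valle, and F. P. Laussy, arXiv:2312.17732.

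[10] J. C. López Carreño *et al.*, "Loss of antibunching," arXiv:2108.03226.

[11] S. Barrett, K. Hammerer, S. Harrison, T. E. Northup, and T. J. Osborne, Phys. Rev. Lett. **110**, 090501 (2013).

[12] R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983); F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[13] N. Read and E. Rezayi, Phys. Rev. B **54**, 16864 (1996).

[14] B. Sutherland, Phys. Rev. A **4**, 2019 (1971); E. H. Rezayi and F. D. M. Haldane, Phys. Rev. B **50**, 17199 (1994).

[15] D. L. Jagerman and L. J. Fogel, IRE Trans. Inf. Theory **2**, 139 (1956).

[16] N. Alon, Combin. Probab. Comput. **18**, 3 (2009).
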